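# Solvability and smoothness of Bitsadze–Samarskii problems with arbitrary transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the Schauder estimate, the Fredholm property and the smoothness of solutions of nonlocal elliptic boundary value problems. The dimension and order are arbitrary, the domain is Lipschitz, and the transformations are arbitrary smooth immersions. We then compute the smoothness threshold in two cases. For a smooth embedding of the boundary it is given by Lyapunov exponents. Along a conjugation manifold it is given by a transfer operator. The second formula yields Feller semigroups in every dimension.

## 1. Introduction

Bitsadze and Samarskii [BS] introduced elliptic problems in which the values of $u$ on a part $\Gamma$ of $\partial G$ are tied to its values on a surface $\Omega(\Gamma)\subset\overline G$. The case of arbitrary domains and general nonlocal conditions was posed as an open problem (see [G1, §1]). The difficulty arises when $\Omega(\overline\Gamma)$ meets $\partial G$. The nonlocal terms are then not compact perturbations, and smooth data can produce singular solutions.

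The best previous results known to me are the following.

* **Fredholm property.** Skubachevskii [Sk] and Gurevich–Skubachevskii [GS] work in weighted Sobolev spaces. They assume that the conjugation points have finite orbits and that the shifted surfaces meet the boundary there at a nonzero angle. They also assume that the transformations are compositions of rotations and homotheties near these points (to first order, in [G2]).
* **Smoothness.** Gurevich [G1, G3] obtained necessary and sufficient conditions in the plane, under the same geometric assumptions.
* **Other geometries.** Gushchin and Mikhailov [GM] give sufficient conditions for second-order equations. For group actions there are $C^*$-algebraic criteria [AL]. These have been extended to actions that move the boundary, under structural assumptions on the action [BNSS, ESS].
* **Feller semigroups.** For nontransversal conditions, Galakhov and Skubachevskii [GaS] treat jump measures of mass less than one. Gurevich [G4] allows mass one in the plane, but not on both sides of a conjugation point.

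Theorem 1 removes the assumptions on orbits, angles and the form of the transformations. Theorems 2 and 3 give explicit sharp thresholds, including for tangential contact and infinite orbits. Theorem 2 also answers, for its class of problems and in every dimension, the question of [G1] whether $W^1$ solutions lie in $W^2$. Corollary 4 constructs Feller semigroups in every dimension and allows mass one on both sides.

Theorems 1 and 3 are set in Hölder–Zygmund spaces. I do not claim their Sobolev analogues.

Several ideas are borrowed: proving Schauder estimates by blow-up [Si], injectivity modulo polynomials [D], limit operators [RRS, SW], and Rychkov's reproducing formula [Ry]. The limit-operator theorem of [SW] assumes an amenability condition, property A. We assume no such condition.

## 2. Results

### 2.1. The general problem

Let $\mathcal C^t=B^t_{\infty,\infty}$, $t\in\mathbb R$, be the Hölder–Zygmund spaces. For positive non-integer $t$ these are the usual Hölder spaces. A *piece* is a relatively compact open subset $E$, with Lipschitz or empty boundary, of a smooth manifold of positive dimension. The space $\mathcal C^t(E)$ is defined by restriction.

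Let $G\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain. On finitely many pieces $E_i$ consider the finite sums
$$
A_iu(y)=\sum_k\sum_{|\beta|\le m_i}a_{ik\beta}(y)\,(\partial^\beta u)(\Omega_{ik}y),\qquad y\in E_i .
$$
The coefficients are complex and smooth near $\overline{E_i}$. The $\Omega_{ik}$ are smooth immersions near $\overline{E_i}$ with $\Omega_{ik}(E_i)\subset\overline G$. Nothing else is assumed. Typically $E_0$ is a copy of $G$ carrying the differential equation, and the other $E_i$ are faces of $\partial G$.

Let $m$ be the largest $m_i$ with $\dim E_i<n$, or $0$ if there is none. For $s>m$ we obtain a bounded operator
$$
A=(A_i):\ X^s=\mathcal C^s(G)\longrightarrow Y^s=\prod_i\mathcal C^{s-m_i}(E_i).
$$
We call $A$ **regular from $s_0$ to $s_1$** if $u\in X^{s_0}$ and $Au\in Y^{s_1}$ imply $u\in X^{s_1}$.

### 2.2. Tangent problems

Fix a free ultrafilter on $\mathbb N$ and take all limits in $\nu$ along it. This replaces repeated passage to subsequences. Fix also a finite atlas for each piece.

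Let $r_\nu\to0$. Two sequences in $\overline E$, where $E$ is $G$ or some $E_i$, are equivalent if $\lim \operatorname{dist}(x_\nu,x'_\nu)/r_\nu<\infty$. An equivalence class is a **site**. For each site $v$ choose a representative $x^v_\nu$ and a chart around $x^v=\lim x^v_\nu$. The sets $(E-x_\nu^v)/r_\nu$ converge to a domain $D_v$, which is a whole space or a Lipschitz epigraph.

The map $\Omega_{ik}$ sends a site $e$ of $E_i$ to a site $e_k$ of $G$. It induces the injective affine map
$$
\Omega_{e,k}(y)=\lim r_\nu^{-1}\big(\Omega_{ik}(x^e_\nu+r_\nu y)-x_\nu^{e_k}\big).
$$
Join $e$ to each $e_k$. This graph has bounded degree, because each $\Omega_{ik}$ is bi-Lipschitz on the members of a finite cover. A **tangent problem** $\tau$ is a connected component of this graph, for some sequence $r_\nu$. It has at most countably many sites.

Let $\dot{\mathcal C}^t(\mathbb R^d)$ be the homogeneous space $\dot B^t_{\infty,\infty}$, realized as usual modulo polynomials of degree $\le t$. Define $\dot{\mathcal C}^t(D_v)$ by restriction. Let $X^s_\tau$ consist of the bounded families $U_v\in\dot{\mathcal C}^s(D_v)$, indexed by the sites of $G$ in $\tau$. Define $Y^s_\tau$ likewise from the spaces $\dot{\mathcal C}^{s-m_i}(D_e)$. Put
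$$
(A^\tau U)_e(y)=\sum_k\sum_{|\beta|=m_i}a_{ik\beta}(x^e)\,(\partial^\beta U_{e_k})(\Omega_{e,k}y).
$$
The **singular spectrum** is
$$
\Sigma=\{s>m:\ A^\tau:X^s_\tau\to Y^s_\tau\text{ is not injective for some }\tau\}.
$$

For a local problem in a smooth domain, the tangent problems are the familiar ones in a space and a half-space. In the setting of [G1] they include the model problem in plane angles. In general they couple infinitely many domains.

**Theorem 1.** *Let $s>m$ and $s_1>s_0>m$.*

**(a)** *The estimate*
$$
\|u\|_{X^s}\le C(\|Au\|_{Y^s}+\|u\|_{L^\infty}),\qquad u\in X^s, \tag{1}
$$
*holds if and only if $s\notin\Sigma$. The set $\Sigma$ is closed in $(m,\infty)$.*

**(b)** *$A:X^s\to Y^s$ is Fredholm if and only if every $A^\tau:X^s_\tau\to Y^s_\tau$ is bijective. The inverses are then uniformly bounded.*

**(c)** *If $[s_0,s_1]\cap\Sigma=\varnothing$, then $A$ is regular from $s_0$ to $s_1$. If $s\in\Sigma$, there is $u\in\bigcap_{t<s}X^t$ with $Au\in Y^s$ and $u\notin X^s$.*

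**(d)** *Suppose $A$ is Fredholm at $s_0$. Then $A$ is regular from $s_0$ to $s_1$ if and only if $[s_0,s_1]\cap\Sigma=\varnothing$. In that case $A$ is Fredholm throughout $[s_0,s_1]$.*

### 2.3. A smooth embedding of the boundary

Let $\partial G$ be smooth and connected. Let $\Omega:\partial G\to\overline G$ be a smooth embedding and $b\in C^\infty(\partial G;\mathbb C)$. Consider
$$
Au=\big(\Delta u,\ u|_{\partial G}-b\,u\circ\Omega\big).
$$
The surface $\Omega(\partial G)$ may touch $\partial G$ along any closed set. Let $\Lambda$ be the compact set of points all of whose forward iterates lie in $\partial G$. For an $\Omega$-invariant probability measure $\mu$ on $\Lambda$, let $\lambda^+(\mu)=\lim N^{-1}\int\log\|D\Omega^N\|\,d\mu$ be its top Lyapunov exponent. Put
$$
P(s)=\sup_\mu\Big(\int\log|b|\,d\mu+s\lambda^+(\mu)\Big),
$$
$$
P_2(s)=\sup_\mu\Big(\int\log\frac{|b|}{|\det D\Omega|^{1/2}}\,d\mu+(s-\tfrac12)\lambda^+(\mu)\Big),
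$$
with $\sup\varnothing=-\infty$. We use the following nondegeneracy condition.

**(N)** $\Omega(\partial G)\not\subset\partial G$, and $D\Omega^k(x)\ne I$ whenever $k\ge1$ and $\Omega^kx=x$.

**Theorem 2.** *Assume (N), and let $s>0$. Then $A$ is Fredholm on $\mathcal C^s(G)$ if and only if $P(s)<0$, and its index is then zero. If $0<s_0<s_1$ and $P(s_0)<0$, then $A$ is regular from $s_0$ to $s_1$ if and only if $P(s_1)<0$.*

*The same statements hold for $A:H^s(G)\to H^{s-2}(G)\times H^{s-1/2}(\partial G)$, $s>1/2$, with $P_2$ in place of $P$.*

In particular, suppose the problem is Fredholm in $H^1$. Then all generalized solutions with data in $L^2\times H^{3/2}$ lie in $H^2$ if and only if $P_2(2)<0$.

### 2.4. A conjugation manifold

Let $\partial G=\Gamma_1\sqcup\Gamma_2\sqcup\mathcal K$, where the $\overline{\Gamma_i}$ are smooth compact hypersurfaces with common boundary $\mathcal K$. Let $L$ be a second-order operator with smooth real coefficients, positive definite principal part and $L1\le0$. Measure lengths and angles in the metric defined by the principal part. Let $\omega(z)\in(0,2\pi)$ be the interior angle at $z\in\mathcal K$. Consider
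$$
Lu=f_0\ \text{ in }G,\qquad u-\sum_kb_{ik}\,u\circ\Omega_{ik}=f_i\ \text{ on }\Gamma_i, \tag{2}
$$
with smooth $b_{ik}$ and immersions satisfying $\Omega_{ik}(\Gamma_i)\subset G$ and $\Omega_{ik}(\mathcal K)\subset\mathcal K$. The induced dynamics on $\mathcal K$ is arbitrary.

Let $A$ be the operator of (2), with the extra component $u|_{\mathcal K}$ if $n\ge3$. Let $A_{\mathcal K}$ be the operator of (2) between the subspaces where $u$, $f_1$ and $f_2$ vanish on $\mathcal K$. If one face carries a Dirichlet condition, as in [BS], the trace on $\mathcal K$ is already part of the data.

Use polar coordinates $(r,\theta)$ in the planes normal to $\mathcal K$, with $\theta=0$ along $\Gamma_1$ and $\theta=\omega$ along $\Gamma_2$. Apply $D\Omega_{ik}(z)$ to the unit normal to $\mathcal K$ that points into $\Gamma_i$. Let $(\chi_{ik}(z),\theta_{ik}(z))$ be the polar coordinates of the normal component of the image; then $\chi_{ik}>0$.

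If $n\ge3$, assume $0<\theta_{ik}(z)<\omega(\Omega_{ik}z)$. If $n=2$, tangential approach is allowed. Put
$$
H_\lambda(z,\theta;c)=\frac{c_1\sin\lambda(\omega(z)-\theta)+c_2\sin\lambda\theta}{\sin\lambda\omega(z)},
$$
and define an operator on $C(\mathcal K;\mathbb C^2)$ by
$$
(\mathcal M_\lambda c)_i(z)=\sum_kb_{ik}(z)\,\chi_{ik}(z)^\lambda\,H_\lambda\big(\Omega_{ik}z,\theta_{ik}(z);c(\Omega_{ik}z)\big).
$$
Let $\bar s=\min(1,\pi/\max\omega)$. For $0<s<\bar s$, let $|\mathcal M|_s$ be the positive operator obtained from $\mathcal M_s$ by replacing $b_{ik}$ with $|b_{ik}|$. Let $\rho(s)$ be its spectral radius.

**Theorem 3.** *Let $0<s<\bar s$ and $0<s_0<s_1<\bar s$.*

**(a)** *If $\rho(s)<1$, then $s\notin\Sigma$ and $A_{\mathcal K}$ is Fredholm of index zero at $s$.*

**(b)** *If $1$ is an approximate eigenvalue of $\mathcal M_\lambda$ and $\operatorname{Re}\lambda=s$, then $s\in\Sigma$.*

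**(c)** *Let $b_{ik}\ge0$ and $\rho(s_0)<1$. Then $A_{\mathcal K}$ is regular from $s_0$ to $s_1$ if and only if $\rho(s_1)<1$.*

**Corollary 4.** *Let $b_{ik}\ge0$, $\sum_kb_{ik}\le1$, and $\rho(s)<1$ for some $s\in(0,\bar s)$. Let $C_B$ be the space of $u\in C(\overline G)$ that vanish on $\mathcal K$ and satisfy the homogeneous boundary conditions in (2). Then $L$, with domain $\{u\in C_B:Lu\in C_B\}$, generates a Feller semigroup on $C_B$, that is, a strongly continuous positive contraction semigroup.*

The hypothesis on $\rho$ holds for small $s$ in each of the following cases.

* The approach is transversal and $\sum_kb_{1k}+\sum_kb_{2k}<2$ on $\mathcal K$, which for $n=2$ is the condition of [G4]. Here $\lim_{s\to0}\|\mathcal M_s^2\mathbf 1\|<1$.
* All $\chi_{ik}<1$, even if both masses equal one. Here $\|\mathcal M_s\mathbf 1\|\le(\max\chi_{ik})^s(1+O(s^2))$.

The hypothesis cannot be omitted: the third counterexample of [G5] has $\rho(s)=1/\cos(\pi s/2)$.

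**Example.** In the unit ball of $\mathbb R^3$, take $L=\Delta$ and the condition
$$
u(x',x_3)-b\,u\Big(\frac{Rx'}{1+|x_3|},0\Big)=f,
$$
where $b$ is constant and $R$ is an irrational rotation, through the angle $\gamma$. Here $\mathcal K$ is the equator, $\omega=\pi$, $\chi=1$ and $\theta=\pi/2$. The operator $\mathcal M_\lambda$ has the eigenvalues $be^{il\gamma}/\cos(\pi\lambda/2)$, $l\in\mathbb Z$, and $\rho(s)=|b|/\cos(\pi s/2)$. On the line $\operatorname{Re}\lambda=s$, the modulus $|\cos(\pi\lambda/2)|$ takes every value $\ge\cos(\pi s/2)$. Hence
$$
\Sigma\cap(0,1)=\{s\in(0,1):\cos(\pi s/2)\le|b|\}.
$$
So the singular exponents fill an interval, and the sign of $b$ is irrelevant. In the planar analogue the exponents are discrete, and $W^2$-smoothness is preserved for every $b<0$ [G1].

## 3. Tools

We use standard properties of the spaces $\mathcal C^t(E)$. The embeddings between them are compact. Closed balls are closed under distributional convergence. Every element is a distributional limit of a bounded sequence of smooth functions.

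Fix $s$ and a small $\delta>0$ with $s-3\delta>m$, and put $s'=s-\delta$. By compactness, (1) is unchanged if $\|u\|_{L^\infty}$ is replaced by $\|u\|_{X^t}$ for any $0<t<s$. It is equivalent to $A$ having finite-dimensional kernel and closed range.

### 3.1. A reproducing formula

Fix an integer $M$ larger than the absolute values of all exponents in use. Cover the closure of a piece $E$ by finitely many coordinate neighbourhoods $V_\alpha$, each with an open convex cone $Q_\alpha$ such that $x+y\in E$ for $x\in\overline E\cap V_\alpha$ and small $y\in Q_\alpha$. Let $\zeta_\alpha$ be a subordinate partition of unity.

For each $\alpha$ take $\eta\in C_c^\infty(-Q_\alpha)$, supported close to the origin, with integral $1$ and vanishing moments of orders $1,\dots,M$. Put $\eta_j=2^{jd}\eta(2^j\cdot)$ for $j\ge0$, where $d=\dim E$, and $\eta_{-1}=0$. Define
$$
\varphi_j=\eta_j-\eta_{j-1},\qquad
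\psi_j=3(\eta_j+\eta_{j-1})-2(\eta_j*\eta_j+\eta_j*\eta_{j-1}+\eta_{j-1}*\eta_{j-1}).
$$
For $j\ge1$ both functions have vanishing moments of orders $0,\dots,M$. The sum $\sum_{j\le J}\psi_j*\varphi_j=3\eta_J^{*2}-2\eta_J^{*3}$ tends to the Dirac mass.

For $x\in E\cap V_\alpha$, and for Borel functions $g$ extended by zero, put
$$
Wf(\alpha,j,x)=\varphi_j*f(x),\qquad Sg=\sum_{\alpha,j}\zeta_\alpha\,\big(\psi_j*g(\alpha,j,\cdot)\big).
$$
The support conditions show that $Wf$ depends only on $f|_E$ and that $SWf=f$. The $l$-th Littlewood–Paley blocks of $\varphi_j$ and $\psi_j$ have $L^1$ norm $O(2^{-M|j-l|})$. With $\|g\|_t=\sup 2^{jt}|g(\alpha,j,x)|$, it follows that
$$
\|Wf\|_t\le C\|f\|_{\mathcal C^t},\qquad \|Sg\|_{\mathcal C^t}\le C\|g\|_t .
$$
Thus $\|Wf\|_t\asymp\|f\|_{\mathcal C^t}$. The spaces $\mathcal C^t(E)$ are retracts of weighted supremum spaces, so they form a real interpolation scale.

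On $E_i$ we multiply $\varphi_j$ by $2^{-jm_i}$ and $\psi_j$ by $2^{jm_i}$. The single norm $\|\cdot\|_s$ then describes both $X^s$ and $Y^s$. Let $Z=Z_X\sqcup Z_Y$ be the set of all triples $z=(\alpha,j,x)$, where $Z_X$ comes from $G$ and $Z_Y$ from the $E_i$.

### 3.2. Weighted estimates

Fix a large $C_0$. Call $(\alpha,j,x)$ and $(\alpha',j',x')$ adjacent if $|j-j'|\le1$ and one of the following holds:

* the points lie in the same piece, at distance less than $C_02^{-\min(j,j')}$;
* some $\Omega_{ik}$ sends one point to within that distance of the other.

Let $\mathsf d$ be the graph distance on $Z$. Then $|j-j'|\le\mathsf d(z,z')\le C+j+j'$.

**Lemma 5.** *Let $K$ be $WS$ or $WAS$. If $\varepsilon$ is small and $h:Z\to\mathbb R$ is Borel and $\varepsilon$-Lipschitz, then*
$$
\|e^hKe^{-h}g-Kg\|_s\le C\varepsilon\|g\|_s .
$$

*Proof.* The expression is defined because $|h|\le C_h+\varepsilon j$. Let $K_{jj'}$ be the block of $K$ from level $j'$ to level $j$. Since $K$ is bounded for $\|\cdot\|_{s\pm\delta}$, this block has norm at most $C2^{-\delta|j-j'|}$ for $\|\cdot\|_s$.

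By the support properties of $\varphi_j$ and $\psi_{j'}$, the value $K_{jj'}g(z)$ depends only on $g$ in the ball $\mathsf d(\cdot,z)\le1+|j-j'|$. On that ball, $|e^{h(z)-h}-1|\le e^{\varepsilon(1+|j-j'|)}-1$. Sum over $j'$. ∎

**Lemma 6.** *Suppose (1) holds. There are $\varepsilon\in(0,\delta/2)$ and $C$ such that*
$$
\|e^hWu\|_s\le C\big(\|e^hWAu\|_s+\|e^hWu\|_{s'}\big) \tag{3}
$$
*for all $\varepsilon$-Lipschitz Borel $h$ and all $u\in X^{s'}$ for which the left side is finite.*

*Proof.* Put $g=e^hWu$ and $w=Sg$. Then $g=e^hWSe^{-h}g$ and $e^hWAu=e^hWASe^{-h}g$. Lemma 5 gives
$$
\|g-Ww\|_s+\|e^hWAu-WAw\|_s\le C\varepsilon\|g\|_s .
$$
Applying (1) to $w$ yields $\|g\|_s\le C(\|e^hWAu\|_s+\|g\|_{s'})+C\varepsilon\|g\|_s$. Absorb the last term. ∎

### 3.3. Blow-ups

Let $f_\nu$ be bounded in $\mathcal C^t(E)$ and let $v$ be a site. Extend $f_\nu$ boundedly in the chart at $x^v$. Let $p_\nu$ be the Taylor polynomial of degree $\lfloor t\rfloor$ at $x_\nu^v$ of the sum of its Littlewood–Paley blocks of frequency $\le1/r_\nu$. If $t<0$, let $p_\nu=0$.

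By Bernstein's inequalities, $p_\nu$ has coefficients $O(|\log r_\nu|)$, and the functions
$$
r_\nu^{-t}(f_\nu-p_\nu)(x^v_\nu+r_\nu\,\cdot)
$$
are bounded in $\mathcal C^t_{\rm loc}$. They converge in $\mathcal C^{t'}_{\rm loc}$, $t'<t$, to an element of $\dot{\mathcal C}^t$ of norm at most $C\lim\|f_\nu\|$. Its class $F_v\in\dot{\mathcal C}^t(D_v)$ does not depend on the extension. In this way every bounded sequence in $X^s$ or $Y^s$ has a **blow-up** in $X^s_\tau$ or $Y^s_\tau$.

Say that $z_\nu=(\alpha_\nu,j_\nu,x_\nu)$ *lies over* $\tau$ if $0<\lim2^{j_\nu}r_\nu<\infty$ and $(x_\nu)$ represents a site of $\tau$. This property is preserved when $z_\nu$ is moved a bounded $\mathsf d$-distance. Every sequence with $j_\nu\to\infty$ lies over some $\tau$.

**Lemma 7.**

1. *If $u_\nu$ has blow-up $U$, then $Au_\nu$ has blow-up $A^\tau U$.*
2. *Every $F$ in $X^s_\tau$ or $Y^s_\tau$ is the blow-up of a sequence of norm at most $C\|F\|$, with $C$ independent of $\tau$.*
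3. *The blow-up of $f_\nu$ is zero if and only if $2^{j_\nu s}Wf_\nu(z_\nu)\to0$ for all $z_\nu$ lying over $\tau$.*

*Proof.* (1) In the $k$-th term at a site $e$, write $u_\nu=p_\nu+(u_\nu-p_\nu)$, using the polynomial of the site $e_k$.

The contribution of $p_\nu$ has all derivatives $O(|\log r_\nu|)$. By Taylor's formula, after rescaling it is a polynomial of degree $\le s-m_i$ plus $o(1)$.

In the other contribution, the rescaled maps and coefficients converge in $C^\infty_{\rm loc}$, and lower-order terms carry positive powers of $r_\nu$. If $\dim E_i<n$, the derivatives involved converge locally uniformly, since $s>m_i$. Otherwise distributional convergence suffices. The limit is $A^\tau U$. The same argument shows that blow-ups are compatible with changes of chart.

(2) Extend each $F_v$ to the whole space with comparable norm. Expand it in compactly supported wavelets with sufficiently many derivatives and vanishing moments [Me, Ch. 6]. With wavelets normalized in $L^\infty$, the coefficients at scale $\ell$ are $O(\ell^t\|F\|)$. Let $F_v^N$ be finite partial sums exhausting the series. They converge to $F_v$ modulo polynomials of degree $\le t$.

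Enumerate the sites and form, on each piece,
$$
f^N_\nu=\sum_{\text{first }N\text{ sites}}r_\nu^t\,F_v^N\big((\cdot-x^v_\nu)/r_\nu\big).
$$
For fixed $N$, and $\nu$ in a set of the ultrafilter, the summands lie in their charts. They are then also separated by more than $Nr_\nu$ and by more than all the scales occurring in them. So $f_\nu^N$ is a sum of atoms with bounded overlap at each scale, and its norm is at most $C\|F\|$. Take $N=N_\nu\to\infty$ sufficiently slowly.

(3) Up to a bounded factor, $2^{j_\nu s}Wf_\nu(z_\nu)$ converges to the pairing of $F_v$ with a test function supported in $D_v$ whose moments vanish through order $M$. This proves "only if".

Conversely, take any such test function $\Psi$. The functional
$$
f\mapsto\langle r_\nu^{-t}f(x_\nu^v+r_\nu\cdot),\Psi\rangle
$$
has norm $O(r_\nu^{t'-t})$ on $\mathcal C^{t'}(E)$ for $t'=t$ and $t'=t\pm\delta$. Apply it to $f_\nu=SWf_\nu$. The levels with $|j+\log_2r_\nu|>J$ contribute $O(2^{-\delta J})$. The other levels involve only points within $O_J(r_\nu)$ of $x_\nu^v$, so they contribute $o(1)$ by hypothesis.

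Hence $\langle F_v,\Psi\rangle=0$, and $F_v$ is a polynomial on $D_v$. Since $D_v$ contains a cone, testing against dilates shows that the degree is at most $t$. ∎

Put $h_z=-\varepsilon\,\mathsf d(\cdot,z)$. If $z_\nu$ lies over $\tau$ and $f_\nu$ is bounded at exponent $s$, then
$$
\|e^{h_{z_\nu}}Wf_\nu\|_{s'}\to0,\qquad\text{and}\qquad
\|e^{h_{z_\nu}}Wf_\nu\|_s\to0\ \text{ if the blow-up is zero}. \tag{4}
$$
The first quantity is at most $C\sup_je^{-\varepsilon|j-j_\nu|}2^{-\delta j}$. For the second, take points that nearly attain the supremum. Either their distance from $z_\nu$ tends to infinity, or they lie over $\tau$ and Lemma 7(3) applies.

## 4. Proof of Theorem 1

**The estimate.** Suppose (1) fails. There are $u_\nu$ with $\|u_\nu\|_{X^s}=1$ and $\|Au_\nu\|_{Y^s}+\|u_\nu\|_{X^{s'}}\to0$. Choose $z_\nu$ with $2^{j_\nu s}|Wu_\nu(z_\nu)|\ge c>0$. Then $j_\nu\to\infty$, so $z_\nu$ lies over some $\tau$. By Lemma 7, the blow-up of $u_\nu$ is a nonzero element of $\ker A^\tau$.

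Conversely, suppose (1) holds and $A^\tau U=0$. Realize $U$ as the blow-up of $u_\nu$. For any $z_\nu$ lying over $\tau$, (3) and (4) give $2^{j_\nu s}Wu_\nu(z_\nu)\to0$. Hence $U=0$.

**Closedness and (c).** Let $s\notin\Sigma$ and $s-\varepsilon\le t_0\le t_1\le s+\varepsilon$. Let $u\in X^{t_0}$ and $Au\in Y^{t_1}$. Apply (3) with
$$
e^h=2^{-js}\min(2^{jt_1},N2^{jt_0})
$$
and let $N\to\infty$. We obtain
$$
\|u\|_{X^{t_1}}\le C(\|Au\|_{Y^{t_1}}+\|u\|_{X^{t_1-\delta}}),
$$
and the right side is finite because $t_1-\delta<t_0$. So the complement of $\Sigma$ is open, and regularity holds across a neighbourhood of each of its points. A finite cover of $[s_0,s_1]$ gives the first claim of (c).

If the function in the second claim did not exist, the Fréchet space $\{u\in\bigcap_{t<s}X^t:Au\in Y^s\}$ would equal $X^s$. The open mapping theorem would then give (1), contrary to $s\in\Sigma$.

**Necessity in (b).** Let $A$ be Fredholm. Choose a finite-dimensional space $\mathcal N$ of smooth data such that the direct sum $\operatorname{Ran}A\oplus\mathcal N$ contains all smooth data.

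Any $f\in Y^s$ is a limit of a bounded sequence of smooth data. The map $(u,\zeta)\mapsto Au+\zeta$ has closed range, so these data have bounded preimages. Passing to a limit in $X^{s'}\times\mathcal N$ shows that $f\in\operatorname{Ran}A\oplus\mathcal N$. Thus there is a bounded $B:Y^s\to X^s$ with
$$
\operatorname{Ran}(AB-I)\subset\mathcal N,\qquad\operatorname{Ran}(BA-I)\subset\ker A. \tag{5}
$$

Given $F\in Y^s_\tau$, realize it by $f_\nu$, and let $U$ be the blow-up of $Bf_\nu$. Bounded sequences in $\mathcal N$ have zero blow-up. So $A^\tau U=F$ and $\|U\|\le C\|F\|$. Injectivity follows from (a).

**Sufficiency in (b).** Let every $A^\tau$ be bijective. By (a), the kernel of $A$ is finite-dimensional, its range is closed, and (3) holds.

Suppose the range has infinite codimension. Riesz's lemma gives a bounded sequence in $Y^s$ that is $\frac12$-separated modulo $\operatorname{Ran}A$. Take consecutive differences along a subsequence that converges in $Y^{s'}$. This gives a bounded sequence $f_\nu\in Y^s$ with
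$$
\|f_\nu\|_{Y^{s'}}\to0,\qquad\operatorname{dist}(f_\nu,\operatorname{Ran}A)\ge\tfrac12 . \tag{6}
$$
We contradict this by solving $Au=f_\nu$ near each $z$ separately and gluing the results.

For $z\in Z$ and $u\in X^s$ put
$$
\Theta_{\nu,z}(u)=\|e^{h_z}W(Au-f_\nu)\|_s+\|e^{h_z}Wu\|_{s'} .
$$
Note that $\Theta_{\nu,z}\le e^{\varepsilon\mathsf d(z,z')}\Theta_{\nu,z'}$. Partition $Z_X$ into countably many Borel cells of diameter at most $1$. Choose $u_{\nu,z}$, constant in $z$ on each cell, with
$$
\Theta_{\nu,z}(u_{\nu,z})\le e^{2\varepsilon}\inf\Theta_{\nu,z}+1/\nu .
$$
Put $g_\nu(z)=Wu_{\nu,z}(z)$. For any $w\in X^s$, estimate (3) applied to $u_{\nu,z}-w$ gives
$$
2^{js}|g_\nu(z)-Ww(z)|\le C\big(\Theta_{\nu,z}(w)+1/\nu\big). \tag{7}
$$
Taking $w=0$ shows that $\|g_\nu\|_s$ is bounded, so $u_\nu=Sg_\nu\in X^s$. By (6) there are $z_\nu\in Z_Y$ with
$$
2^{j_\nu s}|W(Au_\nu-f_\nu)(z_\nu)|\ge c>0. \tag{8}
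$$

There are $w_\nu\in X^s$ with $\Theta_{\nu,z_\nu}(w_\nu)\to0$. Indeed, if $\lim j_\nu<\infty$, take $w_\nu=0$ and use (6). Otherwise $z_\nu$ lies over some $\tau$. Let $F$ be the blow-up of $f_\nu$, let $w_\nu$ realize $(A^\tau)^{-1}F$, and use (4).

Now (7) gives $\|e^{h_{z_\nu}}(g_\nu-Ww_\nu)\|_s\to0$. Since $WAS(g_\nu-Ww_\nu)=WA(u_\nu-w_\nu)$, Lemma 5 gives
$$
\|e^{h_{z_\nu}}WA(u_\nu-w_\nu)\|_s\to0 .
$$
Together with $\Theta_{\nu,z_\nu}(w_\nu)\to0$, this contradicts (8).

**Part (d).** One implication is (c). For the other, suppose $A$ is regular from $s_0$ to $s_1$, and take $B$ as in (5) at $s_0$. Regularity gives $\ker A\subset X^{s_1}$ and $BY^{s_1}\subset X^{s_1}$. By the closed graph theorem and interpolation, $B:Y^s\to X^s$ is bounded for $s_0\le s\le s_1$. By (5), $A$ is Fredholm at each such $s$, so $s\notin\Sigma$. ∎

## 5. Proof of Theorem 2

Let $d(x)=\operatorname{dist}(\Omega x,\partial G)$, and let $\phi(x)$ be the boundary point nearest to $\Omega x$. On a small neighbourhood $O$ of $\{d=0\}$ both are smooth, $|\nabla d|^2\le Cd$, and $\phi$ is a diffeomorphism onto its image. Where $d=0$ we have $D\phi=D\Omega$. Put
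$$
\beta_N(x)=|b(x)\cdots b(\Omega^{N-1}x)|\,\|D\Omega^N(x)\|^s .
$$
For an upper semicontinuous subadditive sequence over a continuous map of a compact metric space, the uniform growth rate equals the supremum of the growth rates over invariant measures [Mo, Appendix A]. Thus
$$
P(s)=\lim_N\frac1N\log\max_\Lambda\beta_N=\inf_N\frac1N\log\max_\Lambda\beta_N . \tag{9}
$$

Each site of $G$ is an interior site, with $D_v=\mathbb R^n$, or a boundary site, with $D_v=\{(y,t):t>0\}$. If $\Omega$ sends a boundary site $v$ to a boundary site $v'$, then $d(x^v)=0$. The induced map is then $y\mapsto(J_vy+a_v,t_v)$, with $J_v=D\Omega(x^v)$ and $t_v\ge0$.

**Step 1: sufficiency in $\mathcal C^s$.** Let $P(s)<0$ and $A^\tau U=0$. At interior sites, $U_v$ is a polynomial by Liouville's theorem.

At a boundary site, fix an integer $q>s$. For tangential $h$, let $\mu_v(h)$ be the supremum over $t=0$ of the modulus of the $q$-th difference of $U_v$ with step $h$. Then $\mu_v(h)\le C|h|^s$. This difference is bounded and harmonic, so $\mu_v(h)$ bounds it throughout the half-space. The boundary condition therefore gives
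$$
\mu_v(h)\le|b(x^v)|\,\mu_{v'}(J_vh),
$$
with right side zero if $v'$ is interior.

If the forward orbit of $v$ reaches an interior site, it follows that $\mu_v=0$. Otherwise $x^v\in\Lambda$, and $\mu_v(h)\le C\beta_N(x^v)|h|^s\to0$. So $U_v$ has polynomial trace and polynomial Laplacian. Subtract a polynomial with the same trace and Laplacian, and reflect. Liouville's theorem shows that $U_v$ is a polynomial. Hence $s\notin\Sigma$.

The same holds with $\vartheta b$ in place of $b$, for $0\le\vartheta\le1$. By Theorem 1(a), $A$ is joined to the invertible Dirichlet problem by a path of semi-Fredholm operators. So it is Fredholm of index zero.

**Step 2: a lemma on weighted shifts.** Let $\mathcal I\subset\mathbb Z$ be an interval. Put $(\mathcal Dc)_k=c_k-w_kc_{k+1}$, omitting terms outside $\mathcal I$.

*For every $K$ there is $N$ with the following property. If $0,N\in\mathcal I$, $|w_k|\le K$, and $\|\mathcal D^{-1}\|\le K$ on $\ell^\infty$ or on $\ell^2$, then $|w_0\cdots w_{N-1}|\ne1$.*

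Let $\gamma_{kl}$ be the matrix entries of $\mathcal D^{-1}$. For small $\epsilon=\epsilon(K)$, conjugation by the weight $e^{\epsilon\min(|k-l|,R)}$ changes $\mathcal D$ by at most $1/(2K)$. Letting $R\to\infty$ gives $|\gamma_{kl}|\le2Ke^{-\epsilon|k-l|}$.

Put $p=w_0\cdots w_{N-1}$. The identities $\mathcal D\mathcal D^{-1}=I$ and $\mathcal D^{-1}\mathcal D=I$ give
$$
\gamma_{00}-1=p\,\gamma_{N0},\qquad\gamma_{0N}=p\,\gamma_{00}.
$$
If $|p|=1$, then $1\le4Ke^{-\epsilon N}$, which fails for large $N$.

**Step 3: an orbit with product of modulus one.** Let $P(s)\ge0$ and fix $N$. Take a cutoff $\kappa\in C_c^\infty(O;[0,1])$ equal to $1$ near $\{d=0\}$. For nonzero covectors over $O$ put $\xi'=(D\phi(x)^T)^{-1}\xi$ and
$$
\Phi(x,\xi)=(\phi x,\xi'),\qquad w(x,\xi)=\kappa(x)\,b(x)\,e^{-d(x)|\xi'|}\,(|\xi|/|\xi'|)^s .
$$
Put $w=0$ elsewhere. The product $w^{(N)}=\prod_{k<N}w\circ\Phi^k$, taken to be zero once a factor vanishes, is continuous.

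By (9), $|w^{(N)}|\ge1$ on some ray over $\Lambda$. Over a point with $d>0$, which exists by (N), $w^{(N)}\to0$ as $|\xi|\to\infty$. Every component of $\{|\xi|=\nu\}$ projects onto $\partial G$. So for large $\nu$ there is $(x_\nu,\xi_\nu)$ with $|\xi_\nu|=\nu$ and $|w^{(N)}(x_\nu,\xi_\nu)|=1$.

Take $r_\nu=1/\nu$ and the tangent problem $\tau$ through $(x_\nu)$. Since $\Omega$ is an embedding, it is injective on sites. So the boundary sites of $\tau$ are $v_k=[\phi^kx_\nu]$, with $k$ in an interval $\mathcal I$ containing $0$ and $N$. There is at most one interior site, the image of the last $v_k$. The numbers $w_k=\lim w(\Phi^k(x_\nu,\xi_\nu))$ are bounded independently of $N$, and
$$
|w_0\cdots w_{N-1}|=1. \tag{10}
$$

We may assume that the $v_k$ are distinct. Otherwise $v_p=v_0$ for some $p\ge1$, and $x^*=\lim x_\nu$ is periodic. By (N), no positive power of $J=D\Omega^p(x^*)$ is the identity. Choose a vector $e$ fixed by none of these powers, and replace $x_\nu$ by $x_\nu'=x_\nu+\nu^{-3/4}e$ in a chart. Since $|\nabla d|^2\le Cd$, the limits of $\nu\,d(\phi^kx_\nu)$ do not change, so (10) persists. Moreover,
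$$
\phi^{pl}x'_\nu-x'_\nu=\nu^{-3/4}(J^le-e+o(1))
$$
for every $l\ge1$. Hence the new sites form no cycle.

**Step 4: necessity in $\mathcal C^s$.** Suppose $A$ is Fredholm and $P(s)\ge0$. In the tangent problem of Step 3, use $\phi^kx_\nu$ as base points. The induced maps become $y\mapsto(J_ky,t_k)$. Let $\xi^0=\lim\xi_\nu/\nu$ and $\xi^k=J_k^T\xi^{k+1}$. For $c\in\ell^\infty(\mathcal I)$ put
$$
U_k=c_k|\xi^k|^{-s}e^{i\xi^k\cdot y-|\xi^k|t}, \tag{11}
$$
with $U=0$ at the interior site. By scaling, $\|U\|\asymp\|c\|_\infty$. The function $U$ is harmonic, and its boundary data are $(\mathcal Dc)_k|\xi^k|^{-s}e^{i\xi^k\cdot y}$.

Conversely, take data of this form with arbitrary bounded coefficients. By Theorem 1(b) there is a unique solution $U$. Translations by vectors $h_k$ with $h_{k+1}=J_kh_k$ commute with $A^\tau$ and multiply the data by $e^{i\xi^0\cdot h_0}$. By uniqueness, $U_k(y+h,t)=e^{i\xi^k\cdot h}U_k(y,t)$ modulo polynomials, for all $h$.

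Taking Fourier transforms shows that the trace of $U_k$ is a multiple of $e^{i\xi^k\cdot y}$ plus a polynomial. As in Step 1, $U_k$ then has the form (11) modulo polynomials. Thus $\mathcal D$ is invertible on $\ell^\infty$, with a bound independent of $N$. For large $N$, (10) contradicts Step 2.

**Step 5: Sobolev spaces.** Put $\sigma=s-\frac12$ and $T\varphi=b\,(\mathcal P\varphi)\circ\Omega$, where $\mathcal P$ is the Poisson operator. Then $A$ is Fredholm if and only if $I-T$ is Fredholm on $H^\sigma(\partial G)$, and the indices agree. In the definitions of $w$ and $\beta_N$, replace $b$ by $b|\det D\phi|^{-1/2}$ and $s$ by $\sigma$. Then (9) and Step 3 hold with $P_2$.

In boundary normal coordinates, $\mathcal P$ has principal symbol $e^{-t|\xi|}$, and the remainder gains one derivative. Since $|\nabla d|^2\le Cd$, the symbol $w$, cut off near $\xi=0$, lies in $S^0_{1,1/2}$. For this class, products, adjoints and changes of variables follow the principal-symbol rules modulo compact operators. The essential $L^2$ norm is the upper limit of the modulus of the symbol as $|\xi|\to\infty$ [H].

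After conjugation by $\langle D\rangle^\sigma$ we therefore have, modulo compact operators,
$$
T=\operatorname{Op}(w)V,\qquad V\varphi=1_O\,|\det D\phi|^{1/2}\,\varphi\circ\phi,\qquad
T^NT^{*N}=\operatorname{Op}(|w^{(N)}|^2).
$$
Let $\Lambda_N$ be the set of points whose first $N$ iterates lie in $\partial G$. Then $\|T^N\|_{\rm ess}\le\max_{\Lambda_N}\beta_N$.

Suppose $P_2(s)<0$. Since $\Lambda_N\downarrow\Lambda$, there are $N\le N'$ with $\beta_N\le q<1$ on $\Lambda_{N'}$. Submultiplicativity gives $\|T^{lN}\|_{\rm ess}\le Cq^l$. So $I-T$ is Fredholm of index zero.

Suppose $P_2(s)\ge0$, and take the orbit of Step 3. Let $e^0_\nu$ be the $L^2$-normalized wave packet $\psi((x-x_\nu)/\ell_\nu)e^{i\xi_\nu\cdot x}$, with $\psi\in C_c^\infty$. Transport it along the orbit, so that $Ve^{k+1}_\nu=e^k_\nu$. Let $\nu\ell_\nu\to\infty$ so slowly that $\nu\ell_\nu^2\to0$ and any two packets have disjoint supports for $\nu$ in a set of the ultrafilter.

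The packets tend weakly to zero. They have spatial width $o(\nu^{-1/2})$ and frequency width $o(\nu)$, so $w$ is asymptotically constant on each. Omitting terms outside $\mathcal I$, we get
$$
Te^k_\nu=w_{k-1}e^{k-1}_\nu+o(1),\qquad T^*e^k_\nu=\overline{w_k}\,e_\nu^{k+1}+o(1).
$$
If $I-T$ were Fredholm, then it and its adjoint would be asymptotically bounded below on weakly null sequences, with a fixed constant. So $\mathcal D$ and $\mathcal D^*$ would be bounded below on $\ell^2$, independently of $N$. This again contradicts Step 2 and (10).

**Step 6: regularity.** In either scale, Fredholmness at $s_0$ and regularity up to $s_1$ imply Fredholmness at $s_1$. Indeed, the kernel is unchanged, and the cokernel at $s_1$ injects into the cokernel at $s_0$. This proves necessity.

For sufficiency in Hölder spaces, $P$ is convex, hence negative on $[s_0,s_1]$, and Theorem 1(c) applies. In Sobolev spaces, density makes the map between the cokernels surjective, and the kernel at $s_1$ is contained in that at $s_0$. Both indices are zero. So the kernels coincide and the map of cokernels is bijective, which is regularity. ∎

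## 6. Proofs of Theorem 3 and Corollary 4

There are now three kinds of sites: interior sites, face sites, where $D_v$ is a half-space, and edge sites. We represent edge sites by points of $\mathcal K$, so that $D_v$ is a wedge.

The transformations send edge sites to edge sites. Since $\operatorname{dist}(\Omega_{ik}x,\mathcal K)\ge c\operatorname{dist}(x,\mathcal K)$, they never send a face site to an edge site. They can send a face site to a face site only at a point of tangential approach on $\mathcal K$, hence only if $n=2$.

**Proof of (a).** Let $A^\tau U=0$. Each $U_v$ is $s$-Hölder and harmonic for the frozen metric, and the boundary conditions hold modulo constants.

At interior sites $U_v$ is constant. So it is also constant at every face site whose nonlocal images are all interior. At an edge site $U_v$ is constant on the edge, and we normalize this constant to zero. Evaluating on the edge shows that the boundary conditions at edge sites then hold exactly.

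For $z\in\mathcal K$, let $c_i(z)$ be the supremum of $0$ and the following numbers, over the sites of $\tau$ with $x^v=z$:

* for an edge site, the supremum of $|U_v|/r^s$ on the $i$-th face;
* for a face site on $\Gamma_i$, the Hölder constant of $U_v$ on $\partial D_v$.

The function $c$ is bounded. We claim that $c\le|\mathcal M|_sc$.

At an edge site over $z$ we have
$$
|U_v|\le r^sH_s(z,\theta;c(z)). \tag{12}
$$
To see this, take $s<s''<\pi/\omega$ and $\epsilon>0$. The function
$$
|U_v|-r^sH_s-\epsilon r^{s''}\cos\big(s''(\theta-\omega/2)\big)
$$
is subharmonic and bounded above. It is nonpositive on the faces and for large $r$, hence everywhere. Let $\epsilon\to0$. Inserting (12) in the boundary condition proves the claim for edge sites.

At a face site, only terms whose image is a face site contribute. Suppose the image lies on $\Gamma_{i'}$. Then $n=2$, the angle $\theta_{ik}$ is that of $\Gamma_{i'}$, and $H_s$ equals $c_{i'}$ at that angle. The induced map stretches by $\chi_{ik}$, and its image is a line parallel to the boundary. By the maximum principle for differences, the Hölder constant on that line is at most $c_{i'}(\Omega_{ik}z)$. This proves the claim.

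Iterating gives $c\le C|\mathcal M|_s^N\mathbf 1\to0$. Hence $U=0$ and $s\notin\Sigma$.

The same holds with $\vartheta b_{ik}$ in place of $b_{ik}$, for $0\le\vartheta\le1$. So $A_{\mathcal K}$ is joined to the Dirichlet problem by semi-Fredholm operators. That problem is injective by the maximum principle. To see that it is surjective, subtract a particular solution in a larger domain. The remaining problem has Hölder boundary data in a Lipschitz domain, so it has a solution that is Hölder continuous with some positive exponent [GT, Theorems 8.29, 8.30]. Theorem 1(c), with $b_{ik}=0$, raises this exponent to $s$. The index is therefore zero.

**Proof of (b).** Take $c^\nu$ of norm one with $(I-\mathcal M_\lambda)c^\nu\to0$, and points $z_\nu$ with $|c^\nu(z_\nu)|=1$. Choose $r_\nu\to0$ so small that $c^\nu$ oscillates by at most $1/\nu$ on balls of radius $\nu r_\nu$.

In the tangent problem through $(z_\nu)$, the vector $c_v=\lim c^\nu(x^v_\nu)$ is well defined at each edge site. Put $U_v=r^\lambda H_\lambda(x^v,\theta;c_v)$ at edge sites and $U_v=0$ elsewhere. Then $U\in X^s_\tau$, $U\ne0$ and $A^\tau U=0$.

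**Proof of (c).** For $0<a\le\omega$, the function $\sin(sa)/\sin(s\omega)$ is log-convex in $s$, because $x/\sin x$ increases on $(0,\pi)$. Hence $\|\mathcal M_s^N\mathbf 1\|$ and $\rho(s)$ are log-convex, and $\rho$ is continuous. If $\rho(s_1)<1$, then $\rho<1$ on $[s_0,s_1]$. Part (a) and Theorem 1(c) give regularity.

If $\rho(s_1)\ge1$, choose $s\in(s_0,s_1]$ with $\rho(s)=1$. The spectral radius of a positive operator is a boundary point of its spectrum, hence an approximate eigenvalue. By (b), estimate (1) fails at $s$.

Extend functions from $\mathcal K$ using a tubular retraction and a cutoff. Subtracting the extension of the trace defines projections onto the spaces on which $A_{\mathcal K}$ acts. These projections are bounded for all positive exponents and preserve smoothness. So these spaces interpolate, and the proofs of (5) and Theorem 1(d) apply to $A_{\mathcal K}$. Regularity would therefore make $A_{\mathcal K}$ Fredholm at $s$. Subtracting the extension of $u|_{\mathcal K}$ would then give (1) for $A$, a contradiction. ∎

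**Proof of Corollary 4.** Let $q>0$, and let $u\in C_B$ be real with $(q-L)u=f\in C(\overline G)$. A positive maximum of $u$ attained at $x\in\Gamma_i$ is also attained at some $\Omega_{ik}x\in G$. The maximum principle for $W^{2,p}_{\rm loc}$ functions then gives $qu\le\max(\max f,0)$. In particular, solutions are unique.

By Theorem 3(a), applied to $L-q$, a solution $u=R_qf$ exists for every $f\in C(\overline G)$. Moreover $R_q\ge0$ and $\|qR_q\|\le1$. If $f\in C_B$, then $Lu=qu-f\in C_B$. So $R_q$ is the resolvent of our operator.

It remains to prove that the domain is dense. Let $f\in C_B$ be real and $x_0\in G$. In a small ball around $x_0$, compare $qR_qf$ with the barriers
$$
f(x_0)\pm\big(\epsilon+C_\epsilon|x-x_0|^2+C'_\epsilon/q\big).
$$
This gives $qR_qf(x_0)\to f(x_0)$ as $q\to\infty$. The boundary conditions extend the convergence to every point of $\overline G$. Bounded pointwise convergence implies weak convergence in $C(\overline G)$. So the domain is weakly dense, hence dense. The Hille–Yosida theorem completes the proof. ∎
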